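\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.2in]{geometry}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\EE{{\mathbb E}}
\def\Ocal{{\mathcal O}}
\def\Aut{\mathrm{Aut}}
\def\Fix{\mathrm{Fix}}
\def\FPP{\mathrm{FPP}}
\def\ldim{\underline{\mathrm{dim}}}
\def\udim{\overline{\mathrm{dim}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}{Question}

\title[The maximal fixed-point proportion]{The maximal fixed-point proportion of a \\ level-transitive group of tree automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Rooted tree automorphisms, fixed-point proportion, derangements, Minkowski dimension, arboreal Galois representations. 2020 Mathematics Subject Classification: 20E08 20B05 37P05 11R45}

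\begin{document}

\begin{abstract}
We show that a level-transitive group of automorphisms of the $d$-ary rooted tree has fixed-point proportion at most $1-d/(d^2-1)$, and that this value is attained if and only if $d$ is a prime power. This answers a question of Radi for all trees of prime power degree. In particular, the maximum for the binary tree is $1/3$. We characterize the extremal groups. We prove that a group of upper Minkowski dimension $s$ falls short of the bound by at least a constant multiple of $s^2$, and that the exponent $2$ is optimal. These results rest on a lower bound for the proportion of derangements in a finite transitive group, which refines the Cameron-Cohen bound and gives the sharp form of a theorem of Barbieri-Spiga. As an application, we bound the density of primes modulo which a stable base point of a rational map is periodic, with equality in Hasse's examples.
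\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{IntroSect}

Let $d\geq2$, let $T$ be the infinite rooted tree in which each vertex has exactly $d$ children, and let $L_n$ be the set of $d^n$ vertices at distance $n$ from the root. Given a subgroup $G$ of $\Aut(T)$, write $G_n$ for the permutation group that it induces on $L_n$. The group $G$ is {\em level-transitive} if every $G_n$ is transitive.

A {\em derangement} is a permutation without fixed points. For a finite permutation group $\Gamma$, let $\delta(\Gamma)$ be the proportion of its elements which are derangements. An automorphism of $T$ fixing a vertex also fixes its parent, so the sequence $\delta(G_n)$ is nondecreasing. The {\em fixed-point proportion} of $G$ is
\[
\FPP(G)=1-\lim_{n\to+\infty}\delta(G_n).
\]
Equivalently, it is the Haar measure of the set of elements in the closure of $G$ which fix an end of $T$.

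This invariant comes from arithmetic dynamics. Since the work of Odoni \cite{Odoni}, it has been used together with the Chebotarev density theorem to bound the density of primes dividing an orbit; see Jones \cite{Jones} for a survey. It vanishes for $\Aut(T)$ and for many iterated Galois groups, and recent calculations can be found in Fari\~na-Asategui-Radi \cite{FR} and Li \cite{Li}. It need not vanish even for large groups: Radi \cite{Radi} constructed branch groups having both positive Hausdorff dimension and positive fixed-point proportion. He also asked how large it can be.

\begin{ques}[Radi \cite{Radi} $\S$7]\label{RadiQuestion}
What is the largest fixed-point proportion of a level-transitive subgroup of $\Aut(T)$?
\end{ques}

Cameron-Cohen \cite{CC} proved that a transitive group of degree $N\geq2$ satisfies $\delta(\Gamma)\geq1/N$. Applied to $G_1$ this gives $\FPP(G)\leq1-1/d$, while on deeper levels it gives less. For $d=2$, Radi improved the bound from $1/2$ to $3/8$ by inspecting the possible groups $G_2$. Our first result answers Question \ref{RadiQuestion} whenever $d$ is a prime power.

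\begin{thm}\label{MainThm}
Every level-transitive subgroup $G$ of $\Aut(T)$ satisfies
\begin{equation}\label{MainBound}
\FPP(G)\leq 1-\frac{d}{d^2-1}.
\end{equation}
There is a level-transitive group for which equality holds if and only if $d$ is a prime power. When $d=q$ is a prime power, one such group consists of the maps $x\mapsto ax+b$ on $\FF_q[[t]]$ with $a$ a unit.
\end{thm}

Thus for $d=2,3,4,5$ the maxima are $1/3$, $5/8$, $11/15$ and $19/24$.

We can also say which groups are extremal. For a vertex $v$, let $G^v$ be the group induced by the stabilizer of $v$ on the subtree of descendants of $v$. It is level-transitive on that subtree whenever $G$ is level-transitive. For $n\geq1$, let $D_n$ be the set of ordered pairs of vertices of $L_n$ whose only common ancestor is the root. We say that $G$ is {\em sharp at level $n$} if $G_n$ acts freely and transitively on $D_n$. At level $1$ this means that $G_1$ is sharply $2$-transitive.

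\begin{thm}\label{ExtremalThm}
A level-transitive group $G$ attains equality in (\ref{MainBound}) if and only if $G^v$ is sharp at level $n$ for every vertex $v$ and every $n\geq1$.
\end{thm}

In particular an extremal group is small, with $|G_n|=(d-1)d^{2n-1}$. To make this quantitative, recall that the {\em upper Minkowski dimension} of (the closure of) $G$ is
\[
\udim(G)=\frac{d-1}{\log(d!)}\limsup_{n\to+\infty}\frac{\log|G_n|}{d^n}.
\]
The lower dimension $\ldim(G)$ is defined with $\liminf$ in place of $\limsup$, and agrees with the Hausdorff dimension of the closure \cite{BaSh}.

\begin{thm}\label{DimensionThm}
\mbox{}
\begin{itemize}
\item[{\bf (a)}] Every level-transitive subgroup $G$ of $\Aut(T)$ satisfies
\[
\FPP(G)\leq1-\frac{d}{d^2-1}-\frac{\udim(G)^2}{54\,d^3}.
\]
\item[{\bf (b)}] If $d$ is a prime power, then for each $m\geq1$ there is a closed, self-similar, level-transitive regular branch group $W$ with
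\[
\ldim(W)\geq d^{-m}\hskip1cm\text{and}\hskip1cm\FPP(W)\geq1-\frac{d}{d^2-1}-2d^{-2m}.
\]
\end{itemize}
\end{thm}

So for prime powers $d$ the exponent $2$ in part {\bf (a)} cannot be lowered. Groups of positive dimension come arbitrarily close to the maximum, but never reach it.

When $d$ is not a prime power we do not determine the exact answer to Question \ref{RadiQuestion}. The next theorem gives bounds in this case, and it solves the problem for pronilpotent groups in every degree.

\begin{thm}\label{GeneralDegreeThm}
Write $d=q_1\cdots q_k$, where the $q_i$ are nontrivial powers of distinct primes $p_i$, and let $G$ be a level-transitive subgroup of $\Aut(T)$.
\begin{itemize}
\item[{\bf (a)}] If $k\geq2$, then $\FPP(G)\leq1-4/(3d+1)$. For every $d$, some level-transitive group has fixed-point proportion $\prod_i\bigl(1-q_i/(q_i^2-1)\bigr)$.
\item[{\bf (b)}] If $G_1$ is solvable, then $\FPP(G)\leq1-1/q_i$ for each $i$.
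\item[{\bf (c)}] If every $G_n$ is nilpotent, then $\FPP(G)\leq\prod_i(p_i+1)^{-1}$. For every $d$, this bound is attained by such a group.
\end{itemize}
\end{thm}

\bigskip

All of these results come from one inequality for finite groups. If $B$ is a block of imprimitivity of a transitive group $\Gamma$, possibly a single point, we write $\Gamma^B$ for the transitive group induced on $B$ by its setwise stabilizer.

\begin{thm}\label{FiniteThm}
Let $\Gamma$ be a transitive permutation group on a finite set $\Omega$, and let $H$ be the stabilizer of a point $x$. Let $B_0\subsetneq B_1\subsetneq\dots\subsetneq B_r$, with $r\geq0$, be $H$-invariant subsets of $\Omega$ such that $B_0$ is a block containing $x$. Let $o_j$ be the number of $H$-orbits on $B_j\setminus B_{j-1}$. Then
\begin{equation}\label{FiniteBound}
\delta(\Gamma)\geq\delta(\Gamma^{B_0})+\sum_{j=1}^{r}\frac{o_j}{|B_{j-1}||B_j|}.
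\end{equation}
If $B_0=\{x\}$, then equality holds if and only if the set of fixed points of each element of $H$ is one of the sets $B_j$.
\end{thm}

Taking $B_0=\{x\}$ and $B_1=\Omega$ recovers the Cameron-Cohen bound. The advantage of (\ref{FiniteBound}) is that it does not deteriorate as the degree grows, because its largest terms come from the smallest invariant sets. For instance, Barbieri-Spiga \cite{BS} showed that $\delta(\Gamma)>1/(2k)$ if $\Gamma$ has a nontrivial suborbit of length $k$. Theorem \ref{FiniteThm} gives the following sharp form of their result.

\begin{cor}\label{SubdegreeCor}
If $H$ has an orbit of length $k$ on $\Omega\setminus\{x\}$, then $\delta(\Gamma)\geq1/(k+1)$. Equality holds if and only if $\Gamma$ is sharply $2$-transitive.
\end{cor}

\bigskip

Finally we return to arithmetic. Let $f:\PP^1\to\PP^1$ be a rational map of degree $d\geq2$ over a number field $K$. Call a point $\alpha\in\PP^1(K)$ {\em stable} if, for every $n$, the set $f^{-n}(\alpha)$ is a single Galois orbit of $d^n$ points over $K$. Hasse \cite{Hasse1,Hasse2} computed the density of primes modulo which the multiplicative order of an integer is prime to a given prime $\ell$. These are the primes modulo which the integer is periodic under $x\mapsto x^\ell$. His generic value turns out to be the largest possible among all stable points of all maps of degree $\ell$.

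\begin{cor}\label{ArithmeticCor}
If $\alpha$ is stable for $f$, then the primes of $K$ modulo which $\alpha$ is $f$-periodic have upper density at most $1-d/(d^2-1)$. If $d$ is prime, equality holds for $K=\QQ$, $f(x)=x^d$ and $\alpha=3$.
\end{cor}

\section{Derangements in finite transitive groups}\label{FiniteSect}

In this section we prove Theorem \ref{FiniteThm} and Corollary \ref{SubdegreeCor}. We write $\Fix(g)$ for the set of fixed points of a permutation $g$, and $\EE_A$ for the average of a function over a finite group $A$. We use repeatedly the orbit-counting lemma: the average number of fixed points of $A$ on a finite $A$-set is the number of its orbits. We start with a standard double count.

\begin{lem}\label{StabilizerLemma}
If $\Gamma$ is transitive on $\Omega$ with point stabilizer $H$, then
\[
1-\delta(\Gamma)=\EE_H\left[\frac{1}{|\Fix(h)|}\right].
\]
\end{lem}

\begin{proof}
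Give each pair $(g,y)\in\Gamma\times\Omega$ with $g(y)=y$ the weight $1/|\Fix(g)|$. The total weight is the number of elements of $\Gamma$ having a fixed point. Since the point stabilizers are conjugate, it is also equal to $|\Omega|\sum_{h\in H}1/|\Fix(h)|$. Now divide by $|\Gamma|=|\Omega||H|$.
\end{proof}

In the setting of Theorem \ref{FiniteThm}, define
\[
f_j(h)=|\Fix(h)\cap B_j|\hskip1cm(h\in H,\ 0\leq j\leq r).
\]
Each $f_j$ is a class function on $H$, because $B_j$ is $H$-invariant, and $1\leq f_j\leq|B_j|$. For $1\leq j\leq r$ put
\begin{equation}\label{cjDef}
c_j=\EE_H\left[\frac{1}{f_{j-1}}-\frac{1}{f_j}\right]=\EE_H\left[\frac{f_j-f_{j-1}}{f_{j-1}f_j}\right].
\end{equation}

\begin{lem}\label{TelescopeLemma}
With this notation,
\begin{equation}\label{Telescope}
\delta(\Gamma)=\delta(\Gamma^{B_0})+\sum_{j=1}^rc_j+\EE_H\left[\frac{1}{f_r(h)}-\frac{1}{|\Fix(h)|}\right].
\end{equation}
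If $Y_j$ is a set of representatives for the $H$-orbits on $B_j\setminus B_{j-1}$, and $H_y$ is the stabilizer of $y$ in $H$, then
\begin{equation}\label{TwoPoint}
c_j=\sum_{y\in Y_j}\EE_{H_y}\left[\frac{1}{f_{j-1}f_j}\right]\geq\frac{o_j}{|B_{j-1}||B_j|}.
\end{equation}
\end{lem}

\begin{proof}
Restriction to $B_0$ maps $H$ onto the stabilizer of $x$ in $\Gamma^{B_0}$. Lemma \ref{StabilizerLemma} applied to $\Gamma^{B_0}$ therefore gives $1-\delta(\Gamma^{B_0})=\EE_H[1/f_0]$. Subtracting the same identity for $\Gamma$, we obtain
\[
\delta(\Gamma)-\delta(\Gamma^{B_0})=\EE_H\left[\frac{1}{f_0(h)}-\frac{1}{|\Fix(h)|}\right],
\]
and (\ref{Telescope}) follows by telescoping.

The numerator $f_j(h)-f_{j-1}(h)$ in (\ref{cjDef}) counts the points $y\in B_j\setminus B_{j-1}$ with $h\in H_y$. Hence
\[
c_j=\sum_{y\in B_j\setminus B_{j-1}}\frac{1}{[H:H_y]}\,\EE_{H_y}\left[\frac{1}{f_{j-1}f_j}\right].
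\]
The summand is constant on the $H$-orbit of $y$, which has $[H:H_y]$ elements. This proves the equality in (\ref{TwoPoint}). The inequality follows from $f_{j-1}f_j\leq|B_{j-1}||B_j|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FiniteThm}]
The last term in (\ref{Telescope}) is nonnegative, so (\ref{FiniteBound}) follows from Lemma \ref{TelescopeLemma}. Equality holds precisely when every $h\in H$ has the following two properties:
\begin{itemize}
\item[{\bf (i)}] $\Fix(h)\subseteq B_r$;
\item[{\bf (ii)}] if $h$ fixes a point of $B_j\setminus B_{j-1}$, where $j\geq1$, then $h$ fixes every point of $B_j$.
\end{itemize}
Both hold if $\Fix(h)$ is one of the sets $B_j$. Conversely, suppose that they hold and that $B_0=\{x\}$. Let $j$ be minimal with $\Fix(h)\subseteq B_j$. If $j=0$ then $\Fix(h)=B_0$. Otherwise $h$ fixes a point of $B_j\setminus B_{j-1}$, and $\Fix(h)=B_j$ by {\bf (ii)}.
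\end{proof}

\begin{proof}[Proof of Corollary \ref{SubdegreeCor}]
Apply Theorem \ref{FiniteThm} with $B_0=\{x\}$ and with $B_1$ the union of $B_0$ and the given orbit. This gives the inequality. If equality holds, then taking $h=1$ shows that $B_1=\Omega$, so $\Gamma$ is $2$-transitive, and every other element of $H$ fixes only $x$. Thus $\Gamma$ is sharply $2$-transitive. The converse is immediate from the same criterion.
\end{proof}

\section{The upper bound and the affine groups}\label{BoundSect}

In this section we prove the inequality (\ref{MainBound}) and show that the affine groups attain it. From now on we write
\begin{equation}\label{BetaDef}
\beta=\frac{d}{d^2-1}\hskip1cm\text{and}\hskip1cm\beta_n=\sum_{j=1}^nd^{1-2j}=\beta\,(1-d^{-2n}).
\end{equation}

Fix $x\in L_n$. For $0\leq j\leq n$, let $B_j$ be the set of vertices of $L_n$ having the same ancestor in $L_{n-j}$ as $x$. We call
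\[
\{x\}=B_0\subsetneq B_1\subsetneq\dots\subsetneq B_n=L_n
\]
the {\em standard chain} at $x$. For a level-transitive group $G$, each $B_j$ is a block of $G_n$ of size $d^j$.

\begin{prop}\label{LevelProp}
Let $G$ be a level-transitive subgroup of $\Aut(T)$.
\begin{itemize}
\item[{\bf (a)}] For every $n\geq1$ we have $\delta(G_n)\geq\beta_n$. Hence $\FPP(G)\leq1-\beta$.
\item[{\bf (b)}] For every vertex $v$ we have $\FPP(G)\leq\FPP(G^v)$.
\end{itemize}
\end{prop}

\begin{proof}
For {\bf (a)}, apply Theorem \ref{FiniteThm} to the standard chain, using $o_j\geq1$ and $|B_{j-1}||B_j|=d^{2j-1}$.

For {\bf (b)}, suppose that $v\in L_k$, and let $B$ be the set of descendants of $v$ in $L_{k+n}$. Then $(G_{k+n})^B=(G^v)_n$. Theorem \ref{FiniteThm} with $r=0$ and $B_0=B$ gives $\delta(G_{k+n})\geq\delta((G^v)_n)$, and we let $n\to+\infty$.
\end{proof}

Suppose that $d=q$ is a prime power, and let $\Ocal=\FF_q[[t]]$. We identify $L_n$ with $\Ocal/t^n\Ocal$, the parent of a residue class being its reduction modulo $t^{n-1}$. Then $\Aut(T)$ is the isometry group of $\Ocal$ for the $t$-adic absolute value. Let
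\[
A=\{x\mapsto ax+b\mid a\in\Ocal^\times,\ b\in\Ocal\}.
\]

\begin{prop}\label{AffineProp}
The group $A$ is level-transitive, and $\delta(A_n)=\beta_n$ for all $n\geq1$. Hence $\FPP(A)=1-\beta$.
\end{prop}

\begin{proof}
The translations are transitive on each level. The stabilizer of $0$ in $A_n$ is the unit group of the ring $\Ocal/t^n\Ocal$, and the standard chain at $0$ consists of all the ideals of this ring. The set $B_j\setminus B_{j-1}$ is the set of generators of $B_j$, on which the units act transitively. So $o_j=1$. The set of fixed points of a unit $a$ is the annihilator of $a-1$. This is an ideal, and therefore one of the $B_j$. Thus equality holds in Theorem \ref{FiniteThm}.
\end{proof}

\section{Extremal groups}\label{ExtremalSect}

The goal of this section is to prove Theorems \ref{MainThm} and \ref{ExtremalThm}. Equality in (\ref{MainBound}) is a statement about a limit, and it does not formally imply equality on any finite level. The following lemma closes this gap. It shows that a single failure of sharpness produces more derangements than all of the remaining terms of the series $\sum_jd^{1-2j}$.

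\begin{lem}\label{GapLemma}
Put $\kappa_2=16/9$, and $\kappa_d=4d/(3d+1)$ for $d\geq3$. If a level-transitive group $G$ is not sharp at level $n$, then
\begin{equation}\label{GapBound}
\delta(G_n)\geq\beta_{n-1}+\kappa_d\,d^{1-2n}\geq\beta+\frac{3}{40}\,d^{1-2n}.
\end{equation}
\end{lem}

\begin{proof}
We use Lemma \ref{TelescopeLemma} with $\Gamma=G_n$ and the standard chain at a vertex $x\in L_n$. It gives $\delta(G_n)\geq\beta_{n-1}+c_n$. Put $M=d^{n-1}$. For the first inequality in (\ref{GapBound}) it is enough to show that
\begin{equation}\label{cnGoal}
c_n\geq\frac{\kappa_d}{dM^2}.
\end{equation}
Let $B=B_{n-1}$ and $S=L_n\setminus B$, so that $|B|=M$ and $|S|=(d-1)M$.

If $H$ is not transitive on $S$, then $o_n\geq2>\kappa_d$, and (\ref{cnGoal}) follows from (\ref{TwoPoint}). So assume that $H$ is transitive on $S$, or equivalently that $G_n$ is transitive on $D_n$. Choose $y\in S$ and put $J=H_y$. Since $G$ is not sharp at level $n$, the group $J$ is nontrivial. By (\ref{TwoPoint}),
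\[
c_n=\EE_J\left[\frac{1}{f_{n-1}f_n}\right].
\]

We claim that $J$ acts nontrivially on $S$. By transitivity on $D_n$ there is an element $\tau\in G_n$ interchanging $x$ and $y$. It normalizes $J$, and it interchanges $B$ with the block $B'\subseteq S$ of size $M$ containing $y$. If $J$ acted trivially on $S$, it would act trivially on $B'$, and hence also on $\tau(B')=B$. Then $J$ would be trivial, which proves the claim.

The group $J$ is a point stabilizer for the transitive action of $H$ on $S$. The number of points of $S$ fixed by all of $J$ is therefore $[N_H(J):J]$, which divides $|S|=[H:J]$. By the claim it is a proper divisor, so it is at most $|S|/2$. All other $J$-orbits have at least two elements. Consequently
\begin{equation}\label{OrbitBound}
J\text{ has at most }\tfrac34|S|\text{ orbits on }S.
\end{equation}

The function $(u,w)\mapsto1/(uw)$ is convex for $u,w>0$. By Jensen's inequality,
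\[
c_n\geq\frac{1}{\EE_J[f_{n-1}]\,\EE_J[f_n]}.
\]
Here $\EE_J[f_{n-1}]$ and $\EE_J[f_n]$ are the numbers of $J$-orbits on $B$ and on $L_n$.

\medskip
\noindent
\underline{Case 1: $d\geq3$.} We have $\EE_J[f_{n-1}]\leq M$, and (\ref{OrbitBound}) gives
\[
\EE_J[f_n]\leq M+\tfrac34(d-1)M=\tfrac14(3d+1)M.
\]
Thus $c_n\geq4/((3d+1)M^2)$, which is (\ref{cnGoal}).

\medskip
\noindent
\underline{Case 2: $d=2$.} Now $S=B'$, so $J$ has at most $3M/4$ orbits on $B'$. Conjugating by $\tau$ shows that the same is true on $B$. Hence $\EE_J[f_{n-1}]\leq3M/4$ and $\EE_J[f_n]\leq3M/2$. Thus $c_n\geq8/(9M^2)$, which is (\ref{cnGoal}).

\medskip

It remains to check the second inequality in (\ref{GapBound}). By (\ref{BetaDef}),
\[
\beta-\beta_{n-1}=\frac{d^2}{d^2-1}\,d^{1-2n}.
\]
The difference $\kappa_d-d^2/(d^2-1)$ equals $4/9$ for $d=2$. It equals $6/5-9/8=3/40$ for $d=3$, and it is increasing for $d\geq3$. This completes the proof.
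\end{proof}

Applying Lemma \ref{GapLemma} to $G^v$ and using Proposition \ref{LevelProp}{\bf (b)}, we obtain a bound which does not depend on the position of $v$ in the tree.

\begin{prop}\label{GapProp}
Let $G$ be level-transitive. If $G^v$ is not sharp at level $n$ for some vertex $v$, then
\[
\FPP(G)\leq1-\beta-\frac{3}{40}\,d^{1-2n}.
\]
\end{prop}

\begin{proof}
We have $\FPP(G)\leq\FPP(G^v)\leq1-\delta((G^v)_n)$, and (\ref{GapBound}) applies to the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExtremalThm}]
If $\FPP(G)=1-\beta$, then every $G^v$ is sharp at every level by Proposition \ref{GapProp}.

Conversely, assume this sharpness condition. Consider the standard chain at $x\in L_n$ and the stabilizer $H$ of $x$ in $G_n$. Given $1\leq j\leq n$, let $v$ be the ancestor of $x$ in $L_{n-j}$. The group induced by $H$ on $B_j$ is the stabilizer of $x$ in $(G^v)_j$. Since $G^v$ is sharp at level $j$, this induced group acts freely and transitively on $B_j\setminus B_{j-1}$. Hence $o_j=1$, and an element of $H$ which fixes a point of $B_j\setminus B_{j-1}$ fixes all of $B_j$. It follows that the set of fixed points of each element of $H$ belongs to the standard chain. By Theorem \ref{FiniteThm} we have $\delta(G_n)=\beta_n$ for all $n$, and so $\FPP(G)=1-\beta$.
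\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The inequality is Proposition \ref{LevelProp}{\bf (a)}, and Proposition \ref{AffineProp} gives equality when $d$ is a prime power. If equality holds for $G$, then $G_1$ is sharply $2$-transitive by Theorem \ref{ExtremalThm}. A finite sharply $2$-transitive group has a regular elementary abelian normal subgroup (see \cite{DM} $\S$7.6), so its degree $d$ is a prime power.
\end{proof}

\section{Fixed-point proportion and Minkowski dimension}\label{DimensionSect}

In this section we prove Theorem \ref{DimensionThm}. For part {\bf (a)}, we take a bound of fixed depth which is valid below every vertex and multiply it over the vertices of a level. The same way of bounding Minkowski dimension is applied to profinite iterated monodromy groups by Leung-Petsche (\cite{LP} $\S$6). Here the bound of fixed depth is supplied by Proposition \ref{GapProp}.

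\begin{lem}\label{DimensionLemma}
Let $G$ be level-transitive and let $k\geq0$. If $G^v$ is sharp at levels $1,\dots,k$ for every vertex $v$, then $\udim(G)\leq2d^{1-k}$.
\end{lem}

\begin{proof}
The case $k=0$ is trivial since $\udim(G)\leq1$, so let $k\geq1$. For $1\leq j\leq k$ we have
\[
|(G^v)_j|=|D_j|=(d-1)d^{2j-1}.
\]
The kernel of $(G^v)_k\to(G^v)_{k-1}$ therefore has order at most $d^2$. For $n\geq k$, restriction to the subtrees below the vertices $v\in L_{n-k}$ embeds the kernel of $G_n\to G_{n-1}$ in the product of these $d^{n-k}$ kernels. Hence
\[
\log|G_n|-\log|G_{n-1}|\leq2d^{n-k}\log d.
\]
Summing over the levels gives
\[
\log|G_n|\leq\log|G_{k-1}|+\frac{2d^{n-k+1}\log d}{d-1}.
\]
It follows that $\udim(G)\leq2d^{1-k}\log d/\log(d!)\leq2d^{1-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DimensionThm}{\bf (a)}]
If every $G^v$ is sharp at every level, then $\udim(G)=0$ by Lemma \ref{DimensionLemma}, and the assertion is (\ref{MainBound}). Otherwise, let $n\geq1$ be the least level at which some $G^v$ fails to be sharp. Lemma \ref{DimensionLemma} with $k=n-1$ gives $\udim(G)^2\leq4d^{4-2n}$. By Proposition \ref{GapProp},
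\[
1-\beta-\FPP(G)\geq\frac{3}{40}\,d^{1-2n}\geq\frac{3\,\udim(G)^2}{160\,d^3}\geq\frac{\udim(G)^2}{54\,d^3}.\qedhere
\]
\end{proof}

Recall that a group is {\em self-similar} if it contains all sections of its elements. A level-transitive self-similar group is {\em regular branch} if it has a subgroup $N$ of finite index containing every automorphism which fixes $L_1$ pointwise and has all of its first-level sections in $N$.

\begin{proof}[Proof of Theorem \ref{DimensionThm}{\bf (b)}]
Let $d=q$, $\Ocal$ and $A$ be as in $\S$\ref{BoundSect}, and fix $m\geq1$. Let $W$ be the set of maps $g:\Ocal\to\Ocal$ for which there is a unit $a$ with
\begin{equation}\label{WDef}
|g(x)-g(y)-a(x-y)|\leq|t|^m|x-y|\hskip1cm\text{for all }x,y\in\Ocal.
\end{equation}
Equivalently,
\[
g(x)=ax+b+t^m\varphi(x),
\]
where $a\in\Ocal^\times$, $b\in\Ocal$, and $\varphi:\Ocal\to\Ocal$ is $1$-Lipschitz. Such a map preserves distances, so it is a bijection of the compact space $\Ocal$. Condition (\ref{WDef}) is preserved by composition and inversion, with the corresponding operations on $a$. It is preserved by limits because $\Ocal^\times$ is compact, and by passage to sections with the same $a$. Thus $W$ is a closed self-similar group. It contains $A$, so it is level-transitive, and $W_m=A_m$.

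The kernel $N$ of $W\to W_m$ consists of all maps $x\mapsto x+t^m\varphi(x)$ with $\varphi$ $1$-Lipschitz. Choose such a function $\varphi_c$ for each $c\in\FF_q$. The automorphism fixing $L_1$ and having the corresponding sections is $x\mapsto x+t^m\psi(x)$, where
\[
\psi(c+tz)=t\varphi_c(z).
\]
The function $\psi$ is $1$-Lipschitz on each residue class and takes values in $t\Ocal$. It is therefore $1$-Lipschitz on $\Ocal$, and $W$ is regular branch.

Let $n>m$. For any function $u:\Ocal/t^{n-m}\Ocal\to\FF_q$, the function $t^{n-m-1}u$ is $1$-Lipschitz. The resulting maps $x\mapsto x+t^{n-1}u(x)$ give $q^{q^{n-m}}$ distinct elements of $W_n$. Since $q!\leq q^{q-1}$, we obtain
\[
\ldim(W)\geq\frac{(q-1)\log q}{\log(q!)}\,q^{-m}\geq q^{-m}.
\]

Finally, suppose that the image of $g\in W$ in $A_m$ has a fixed point and is not the identity. The congruence $(1-a)x\equiv b\pmod{t^m}$ is then solvable, and $a\not\equiv1\pmod{t^m}$. Hence $|t|^m<|1-a|$ and $|b|\leq|1-a|$. The map
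\[
x\mapsto\frac{b+t^m\varphi(x)}{1-a}
\]
is therefore a strict contraction of $\Ocal$, and its fixed point is a fixed point of $g$. Using Proposition \ref{AffineProp}, we conclude that
\[
\FPP(W)\geq1-\beta_m-\frac{1}{|A_m|}\geq1-\beta-\frac{1}{(q-1)q^{2m-1}}\geq1-\beta-2q^{-2m}.\qedhere
\]
\end{proof}

\section{Trees of arbitrary degree}\label{GeneralSect}

In this section we prove Theorem \ref{GeneralDegreeThm}. We will use the fact that $1-\delta$ is multiplicative for the coordinatewise action of a direct product of groups on a product of sets.

\begin{proof}[Proof of Theorem \ref{GeneralDegreeThm}]
{\bf (a)} If $k\geq2$, then $d\geq6$ and $G_1$ is not sharply $2$-transitive. Lemma \ref{GapLemma} with $n=1$ gives $\delta(G_1)\geq\kappa_d/d=4/(3d+1)$. For the second assertion, identify $L_n$ with $\prod_i\FF_{q_i}[t]/(t^n)$, take the direct product of the affine groups of the factors, and apply Proposition \ref{AffineProp}.

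\medskip
\noindent
{\bf (b)} Choose a chain $H_0<H_1<\dots<H_r=G_1$ in which $H_0$ is a point stabilizer and each subgroup is maximal in the next. Maximal subgroups of finite solvable groups have prime power index, and the indices in this chain have product $d$. So for some $j$ the index $e=[H_{j+1}:H_j]$ is a power of $p_i$ with $1<e\leq q_i$. The action of $G_1$ on $G_1/H_j$ has a block of size $e$. Theorem \ref{FiniteThm}, applied to the chain formed by a point and this block, shows that the proportion of derangements in this action is at least $1/e$. An element with no fixed point on $G_1/H_j$ has none on $G_1/H_0$. Hence $\delta(G_1)\geq1/q_i$.

\medskip
\noindent
{\bf (c)} A finite nilpotent group is the direct product of its Sylow subgroups, and so is each of its subgroups. Thus the action of $G_n$ on $L_n$ is the product of transitive actions of $p_i$-groups on sets of size $q_i^n$.

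Let $P$ be a transitive $p$-group of degree $p^r$. A point stabilizer $H$ is joined to $P$ by a chain of subgroups, each of index $p$ in the next. This gives blocks $B_0\subsetneq\dots\subsetneq B_r$ with $|B_j|=p^j$. The block $B_j$ is the union of $p$ translates of $B_{j-1}$. The $p$-group $H$ preserves one of them, and therefore preserves each of them. So $o_j\geq p-1$, and Theorem \ref{FiniteThm} gives
\begin{equation}\label{pGroupBound}
\delta(P)\geq(p-1)\sum_{j=1}^rp^{1-2j}=\frac{p}{p+1}\,(1-p^{-2r}).
\end{equation}
Multiplying the resulting bounds for $1-\delta$ and letting $n\to+\infty$ proves the inequality in {\bf (c)}.

For sharpness, identify $L_n$ with $\ZZ/d^n\ZZ$. Take the group of maps $x\mapsto ax+b$ on $\prod_i\ZZ_{p_i}$ with $a\equiv1\pmod{p_i}$ for all $i$. On a factor $\ZZ/p^r\ZZ$, take the ideals as the blocks $B_j$. The set of fixed points of each multiplier is an ideal, and the multipliers have exactly $p-1$ orbits on the generators of each nonzero ideal. Equality therefore holds in (\ref{pGroupBound}) for every factor, which completes the proof.
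\end{proof}

\section{Periodic points modulo primes}\label{ArithmeticSect}

We conclude with the arithmetic application.

\begin{proof}[Proof of Corollary \ref{ArithmeticCor}]
Since $\alpha$ is stable, the sets $f^{-n}(\alpha)$ form the levels of a $d$-ary rooted tree. The absolute Galois group of $K$ acts on it through a level-transitive group $G$.

Fix $n\geq1$. For all but finitely many primes $\mathfrak p$ of $K$, the map $f$ has good reduction at $\mathfrak p$, the extension $K(f^{-n}(\alpha))/K$ is unramified at $\mathfrak p$, and the points of $f^{-n}(\alpha)$ remain distinct modulo a prime above $\mathfrak p$. For such $\mathfrak p$, reduction is a Frobenius-equivariant bijection from $f^{-n}(\alpha)$ onto the set of $n$-th preimages of the reduction of $\alpha$.

If $\alpha$ is periodic modulo $\mathfrak p$, then its cycle contains an $n$-th preimage which is rational over the residue field. The Frobenius class of $\mathfrak p$ in $G_n$ then has a fixed point. By the Chebotarev density theorem and Proposition \ref{LevelProp}{\bf (a)}, these primes have upper density at most
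\[
1-\delta(G_n)\leq1-\beta_n.
\]
Letting $n\to+\infty$ gives the bound.

Now let $d=\ell$ be prime, $K=\QQ$, $f(x)=x^\ell$ and $\alpha=3$. The polynomials $x^{\ell^n}-3$ are Eisenstein, so $\alpha$ is stable. For $p\neq3$, the point $3$ is periodic modulo $p$ if and only if its multiplicative order divides $\ell^n-1$ for some $n\geq1$, that is, if and only if this order is prime to $\ell$. Hasse proved that the primes $p$ for which the order of $3$ modulo $p$ is divisible by $\ell$ have density $\ell/(\ell^2-1)$; see \cite{Hasse1} for odd $\ell$ and \cite{Hasse2} for $\ell=2$. So the bound is attained.
\end{proof}

\end{document}
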